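\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{corollary}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp Aubin Inequalities of Fractional Order]{Sharp Aubin Inequalities of Fractional Order near the Chang--Yang Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 2$, and for all orders $2\gamma<n$ close enough to $n$, we prove that the fractional Sobolev and Hardy--Littlewood--Sobolev inequalities on the $n$-sphere improve by the factor $2^{-2\gamma/n}$ when the center of mass vanishes, with no loss in the lower order term. Both coefficients are optimal and only constants give equality. The Chang--Yang inequality is the limit of this family. On the circle the improved Hardy--Littlewood--Sobolev inequality is false for these orders, although its limit is true.
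\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the improvement of the fractional Sobolev inequalities on $\Sn$ for functions whose center of mass is at the origin. All integrals are taken with respect to the rotation invariant probability measure, and $\bar u=\int u$. We call a density $m$ \emph{balanced} if $\int m\,x=0$, where $x$ is the position vector in $\mathbb{R}^{n+1}$.

For $0<\gamma<\frac n2$ let $P$ be the fractional GJMS operator $P_{2\gamma}$ of the round sphere, normalised so that $P1=1$. The inequality of Lieb \cite{Li} and Beckner \cite{Be} reads
\begin{equation}\label{eq.sob}
\|u\|_q^2\leq \langle u,Pu\rangle,\qquad q=\frac{2n}{n-2\gamma}.
\end{equation}
Its counterpart at $\gamma=\frac n2$ is the Moser--Trudinger--Onofri inequality \cite{On}, \cite{Be}:
\begin{equation}\label{eq.mto}
\ln\int e^{v-\bar v}\leq \frac{1}{2\,n!}\langle v,P_nv\rangle .
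\end{equation}
Following Branson's idea of dimensional continuation, Chang and Wang \cite{CW} obtained (\ref{eq.mto}) as a limit of (\ref{eq.sob}) for $n=2,4$. Xiong \cite{Xi} then did so for all $n$.

Aubin \cite{Au} discovered that inequalities of both types improve for balanced densities, at the price of an arbitrarily small loss in the leading coefficient and a large lower order term. This improvement is a basic tool in the Nirenberg problem. Chang and Yang \cite{CY1}, \cite{CY2} raised the question whether the price has to be paid, that is, whether
\begin{equation}\label{eq.cy}
\ln\int e^{v-\bar v}\leq \frac{1}{4\,n!}\langle v,P_nv\rangle\qquad\text{whenever $e^v$ is balanced.}
\end{equation}
This holds for $n=1$ by \cite{OPS}, \cite{Wi}. It was proved for $n=2$ by Gui and Moradifam \cite{GM}, and recently for $n\geq3$ by Gui, Li, Wei and Ye \cite{GLWY}.

For $\gamma<\frac n2$ the corresponding statement is
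\begin{equation}\label{eq.aubin}
\|u\|_q^2\leq \alpha\langle u,Pu\rangle+(1-\alpha)\|u\|_2^2,\qquad \alpha=2^{-2\gamma/n},\qquad\text{whenever $|u|^q$ is balanced.}
\end{equation}
For $\gamma=1$, Frank, Jin, Wang and Xiong \cite{FJWX} obtained the leading coefficient $\alpha$ with a finite lower order coefficient. Wei, Yan and Ye proved (\ref{eq.aubin}) itself for $\gamma=1$, first under symmetry \cite{WYY1}, where it contains a conjecture of Dolbeault, and then in general \cite{WYY2}. Their proof uses the local form of the conformal Laplacian. As far as we know, (\ref{eq.aubin}) has not been available for orders near $n$, so that (\ref{eq.cy}) was not known to be the limit of any family of sharp Sobolev inequalities.

Our main result (Theorem \ref{thm.1} in Section 4) supplies this family. For every $n\geq2$ and all $\gamma$ in an interval $(\frac n2-\delta(n),\frac n2)$ we prove
\begin{equation}\label{eq.main}
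\|u\|_q^2\leq \alpha\langle u,Pu\rangle+(1-\alpha)\,\bar u^{\,2}\qquad\text{whenever $|u|^q$ is balanced.}
\end{equation}
This is stronger than (\ref{eq.aubin}), since $\bar u^2\leq\|u\|_2^2$. We deduce it from a still stronger improvement of the Hardy--Littlewood--Sobolev inequality. As a consequence, the Bianchi--Egnell stability constant of (\ref{eq.sob}) is at least $1-2^{-2\gamma/n}$ for these orders, a number which tends to $\frac12$. We do not reach the whole range $0<\gamma<\frac n2$, and our $\delta(n)$ is not effective.

The proof runs the continuation argument backwards, from the limit to the family. This is not a formal step. If $\ep=\frac n2-\gamma$, then a bubble of width $r$ enters (\ref{eq.main}) through $r^{\ep}$, so the convergence to (\ref{eq.cy}) is far from uniform. Moreover, two antipodal bubbles are asymptotically extremal for every $\ep$. Indeed our second result (Theorem \ref{thm.2} in Section 5) shows that the improved Hardy--Littlewood--Sobolev inequality fails on $\mathbb{S}^1$ for all small $\ep>0$, in spite of (\ref{eq.cy}).

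The main tool is a localisation of Lieb's inequality by half-space ramps $(z\cdot x)_+$. It goes back to Aubin's use of partitions of unity, and averaging arguments also appear in \cite{FJWX}. The point here is that our version loses nothing on a pair of antipodal points and is uniform in $\ep$. It reduces the problem to densities of bounded entropy, where (\ref{eq.cy}) can be used.

Section 2 fixes the notation and quotes the results we need. Section 3 contains the estimates which are uniform in $\ep$. We prove the main theorem in Section 4. Section 5 deals with the optimality of the coefficients and with the circle.

\vspace{0.2in}
\section{Analytic Preliminaries}

\subsection{The operator $P$ and its inverse}
Throughout the paper
$$
\ep=\frac n2-\gamma,\qquad p=\frac{n}{n-\ep},\qquad q=\frac n\ep,\qquad \beta=\frac{2\ep}{n}=2-\frac2p,\qquad \alpha=2^{\beta-1}.
$$
We write $g_l$ for the component of $g$ in the spherical harmonics of degree $l$. On these the operator $G=P^{-1}$ has the eigenvalue $(\ep)_l/(n-\ep)_l$, where $(a)_l=a(a+1)\cdots(a+l-1)$. Its kernel is
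\begin{equation}\label{eq.kernel}
G(x,y)=c_\ep\, s^{-\ep},\qquad s=\frac{1-x\cdot y}{2},\qquad
c_\ep=\Big(\int s^{-\ep}\,dy\Big)^{-1}=\frac{\Gamma(\frac n2)\Gamma(n-\ep)}{\Gamma(\frac n2-\ep)\Gamma(n)}\leq 1 .
\end{equation}
The sharp Hardy--Littlewood--Sobolev inequality \cite{Li}, which is dual to (\ref{eq.sob}), states that
\begin{equation}\label{eq.hls}
\langle g,Gg\rangle\leq\|g\|_p^2\qquad\text{for all } g\in L^p(\Sn).
\end{equation}
See \cite{Be} for these facts.

\begin{lemma}\label{lem.gap}
If $n\geq2$, there is $c_0=c_0(n)>0$ such that $1-\alpha-\frac12c_\ep\geq c_0\ep$ for all small $\ep>0$.
\end{lemma}
\begin{proof}
We have $c_\ep=1-H\ep+O(\ep^2)$ with $H=\int\ln(1/s)\,dy$. Since $\int s\,dy=\frac12$, Jensen's inequality gives $H>\ln2$. On the other hand $2(1-\alpha)=1-\frac{2\ln 2}{n}\ep+O(\ep^2)$, and $\frac{2\ln2}{n}\leq\ln 2$.
\end{proof}

\subsection{The Chang--Yang inequality}
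The critical operator $P_n$ has the eigenvalues $n!\,\kappa_l$, where $\kappa_l=\binom{l+n-1}{n}$.

\begin{theoremA}[\cite{GM}, \cite{GLWY}]
Let $n\geq2$ and $v\in C^\infty(\Sn)$. If $\bar v=0$ and $e^v$ is balanced, then
$$
\ln\int e^v\leq\frac14\sum_{l\geq1}\kappa_l\|v_l\|_2^2 ,
$$
with equality only if $v=0$.
\end{theoremA}

For $n\geq3$ the equality statement is part of the main theorem of \cite{GLWY}. For $n=2$ an extremal solves $\frac14\Delta v+e^v/\int e^v-1=0$, and this equation has only constant solutions by \cite{GM} and \cite{GW}.

\subsection{Entropy and energy}
In what follows $m$ is always a probability density on $\Sn$, and
$$
f=m^{1/p}=m^{1-\ep/n}.
$$
We allow $\ep=0$, in which case $f=m$. By the inequalities of H\"older and Young,
\begin{equation}\label{eq.young}
\bar f\leq1,\qquad f\leq m+\frac\ep n .
\end{equation}
Define
$$
h_\ep(t)=\frac n\ep\big(t-t^{1-\ep/n}\big)-t+1,\qquad h_0(t)=t\ln t-t+1,\qquad B_\ep(m)=\int h_\ep(m).
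$$
Then $h_\ep(1)=h_\ep'(1)=0$ and $h_\ep''(t)=(1-\frac\ep n)t^{-1-\ep/n}$. Thus $h_\ep$ is convex and nonnegative. It increases to $h_0$ as $\ep\downarrow0$. The quantity $B_0(m)$ is the entropy of $m$, and
\begin{equation}\label{eq.B}
1-\bar f=\frac\ep n B_\ep(m).
\end{equation}
For $g\in L^1$ put
$$
\Q_\ep(g)=\sum_{l\geq1}\lambda_l(\ep)\|g_l\|_2^2\in[0,\infty],\qquad \lambda_l(\ep)=\frac{n\,(\ep+1)_{l-1}}{(n-\ep)_l}.
$$
The numbers $\lambda_l(\ep)$ decrease in $l$ and are continuous in $\ep$, with $\lambda_l(0)=1/\kappa_l$. The square root of $\Q_\ep$ satisfies the triangle inequality. For $\ep>0$ and $g\in L^p$ we have $\langle g,Gg\rangle-\bar g^2=\frac\ep n\Q_\ep(g)$.

The quantity to be estimated is the deficit
\begin{equation}\label{eq.D}
D_\ep(m)=\alpha+(1-\alpha)\bar f^{\,2}-\langle f,Gf\rangle
=\frac\ep n\Big[\alpha(1+\bar f)B_\ep(m)-\Q_\ep(f)\Big].
\end{equation}

\vspace{0.2in}
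\section{Uniform Estimates for Balanced Densities}

In this section $n\geq2$ and $\ep\leq\frac14$. Constants depend only on $n$ unless otherwise indicated. For a kernel $F$ we abbreviate $\iint F(x,y)g(x)g(y)$ to $\iint F\,gg$.

\subsection{Localisation}
Let $Z$ be a standard Gaussian vector in $\mathbb{R}^{n+1}$. Put
$$
\varphi_Z(x)=\sqrt2\,(Z\cdot x)_+,\qquad k(x,y)=\mathbb{E}\,\varphi_Z(x)\varphi_Z(y),\qquad \ell=1-s-k .
$$
Then $k(x,x)=1$. From $2t_+=t+|t|$ we get
\begin{equation}\label{eq.ell}
\ell(x,y)=\frac14\,\mathbb{E}\big(|Z\cdot x|-|Z\cdot y|\big)^2 ,
\end{equation}
so $\sqrt\ell$ satisfies the triangle inequality. Let $d$ be the angle between $x$ and $y$. Polar coordinates in the plane of $x$ and $y$ give the arc-cosine kernel $k=\frac1\pi(\sin d+(\pi-d)\cos d)$ of \cite{CS}. Hence
$$
\ell=\int_0^d\Big(\frac12-\frac t\pi\Big)\sin t\,dt .
$$
This function is symmetric about $d=\frac\pi2$, positive on $(0,\pi)$, and asymptotic to $d^2/4$ at $0$. Therefore
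\begin{equation}\label{eq.ell2}
C^{-1}s(1-s)\leq\ell\leq Cs(1-s),\qquad \ell\leq1 .
\end{equation}
In particular $\ell(x,y)=0$ exactly when $y=\pm x$.

\begin{lemma}\label{lem.loc}
For $\ep>0$ and every probability density $m$,
$$
\iint Gk\,ff\leq\Big(\iint k\,mm\Big)^{1-\beta}.
$$
\end{lemma}
\begin{proof}
Apply (\ref{eq.hls}) to $f\varphi_Z$. Since $\frac1p=(1-\beta)+\frac\beta2$, we may interpolate between $L^1(m)$ and $L^2(m)$:
$$
\langle f\varphi_Z,G(f\varphi_Z)\rangle\leq\Big(\int m\,\varphi_Z^p\Big)^{2/p}
\leq\Big(\int m\,\varphi_Z\Big)^{2(1-\beta)}\Big(\int m\,\varphi_Z^2\Big)^{\beta}.
$$
Take the expectation, use H\"older's inequality, and note that $\mathbb{E}\int m\varphi_Z^2=1$.
\end{proof}

\begin{lemma}\label{lem.key}
For all small $\ep>0$ and every balanced $m$, with $a=\iint\ell\,mm$,
\begin{equation}\label{eq.key}
D_\ep(m)\geq c_0\ep\bar f^{\,2}+\iint\ell\,(mm-ff)-C_0\ep\Big(a+\iint\sqrt\ell\,ff\Big).
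\end{equation}
In particular $D_\ep(m)\geq-C\ep$.
\end{lemma}
\begin{proof}
Since $m$ is balanced, $\iint s\,mm=\frac12$, and so $\iint k\,mm=\frac12-a$. By concavity,
$$
\Big(\frac12-a\Big)^{1-\beta}\leq\alpha-(1-\beta)2^\beta a\leq\alpha-(1-\beta)a .
$$
Write $1=k+(s+\ell)$ and apply Lemma \ref{lem.loc}. This gives
\begin{equation}\label{eq.split}
\langle f,Gf\rangle\leq\alpha-(1-\beta)a+c_\ep\iint(s+\ell)s^{-\ep}ff .
\end{equation}
Now $s^{-\ep}-1\leq\ep s^{-\ep}\ln(1/s)$. By (\ref{eq.ell2}),
$$
(s+\ell)(s^{-\ep}-1)\leq C\ep\,s^{3/4}\ln(1/s)\leq C\ep\sqrt\ell .
$$
Also $\iint s\,ff=\frac12\big(\bar f^2-|\int fx|^2\big)\leq\frac12\bar f^2$. As $c_\ep\leq1$, the last term of (\ref{eq.split}) is at most
$$
\frac{c_\ep}{2}\bar f^{\,2}+\iint\ell\,ff+C\ep\iint\sqrt\ell\,ff .
$$
Together with Lemma \ref{lem.gap} this proves (\ref{eq.key}). The last assertion follows from (\ref{eq.young}).
\end{proof}

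The first term of (\ref{eq.key}) is useful only if $\bar f$ is not too small. The next lemma rules out the densities which concentrate on scales much smaller than $e^{-1/\ep}$.

\begin{lemma}\label{lem.mass}
For all small $\ep>0$, every balanced $m$ with $D_\ep(m)\leq0$ satisfies $\bar f\geq\frac1{11}$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
$$
C_0\iint\sqrt\ell\,ff\leq \frac{c_0}{2}\bar f^{\,2}+C\iint\ell\,ff .
$$
So for small $\ep$, (\ref{eq.key}) implies
$$
0\geq\frac{c_0}{2}\ep\bar f^{\,2}+\frac a2-\frac54\iint\ell\,ff .
$$
Choose $e\in\Sn$ with $\int\ell(\cdot,e)m\leq a$. This is possible because $a$ is the $m$-average of the left side over $e$. By (\ref{eq.ell}), $\ell(x,y)\leq2\ell(x,e)+2\ell(y,e)$. Since $\ell\leq1$,
$$
\iint\ell\,ff\leq4\bar f\int\ell(\cdot,e)f\leq4\bar f\,\|\ell(\cdot,e)f\|_p\leq4\bar f\,a^{1/p}.
$$
Hence $a\leq10\bar fa^{1/p}$ and $c_0\ep\bar f\leq10a^{1/p}$. As $a>0$, these combine to
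$$
10\bar f\geq (a^{1/p})^{p-1}\geq\big(c_0\ep\bar f/10\big)^{p-1}.
$$
Thus $10\bar f^{\,2-p}\geq(c_0\ep/10)^{p-1}$. The right side tends to $1$ as $\ep\to0$, because $p-1=O(\ep)$.
\end{proof}

\subsection{Compactness under an entropy bound}

\begin{lemma}\label{lem.tail}
Let $\ep\geq0$, let $A\subset\Sn$ be measurable, and put $w=\int_Am$. Then
$$
\Q_\ep(f\one_A)\leq2w^{1/p}B_\ep(m)+2w^{2/p}\ln(e/w).
$$
\end{lemma}
\begin{proof}
Let $\ep>0$. By (\ref{eq.hls}), and since $\int_Af\leq w^{1/p}$,
$$
\frac\ep n\Q_\ep(f\one_A)\leq w^{2/p}-\Big(\int_Af\Big)^2\leq2w^{1/p}\Big(w^{1/p}-\int_Af\Big).
$$
It remains to add the two estimates
$$
w^{1/p}-w\leq\frac\ep n w^{1/p}\ln\frac1w,\qquad
w-\int_Af=\frac\ep n\int_A\big(h_\ep(m)+m-1\big)\leq\frac\ep n\big(B_\ep(m)+w^{1/p}\big).
$$
The case $\ep=0$ follows by letting $\ep\downarrow0$. Here we use $B_\ep\leq B_0$ and Fatou's lemma for the sum over $l$.
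\end{proof}

\begin{lemma}\label{lem.cpt}
Let $\ep_j\geq0$ tend to $0$, and suppose that $B_{\ep_j}(m_j)$ is bounded. Then a subsequence of $m_j$ converges weakly in $L^1$ to a probability density $m$, and along it
$$
B_0(m)\leq\liminf B_{\ep_j}(m_j),\qquad \limsup\Q_{\ep_j}(f_j)\leq\Q_0(m)<\infty .
$$
\end{lemma}
\begin{proof}
Let $b$ be a bound for $B_{\ep_j}(m_j)$. The function $h_\ep(t)/t$ increases on $[1,\infty)$. So for $R>1$,
\begin{equation}\label{eq.ui}
\limsup_j\int_{\{m_j>R\}}m_j\leq\frac{bR}{h_0(R)},
\end{equation}
which tends to $0$ as $R\to\infty$. Thus $\{m_j\}$ is uniformly integrable, and we may assume that $m_j\rightharpoonup m$ in $L^1$. By (\ref{eq.young}) and (\ref{eq.B}), $\|f_j-m_j\|_1\to0$.

Fix $\eta>0$. For large $j$ we have $h_{\ep_j}\geq h_\eta$, and $h_\eta$ is convex. So $B_\eta(m)\leq\liminf B_{\ep_j}(m_j)$. Letting $\eta\downarrow0$ gives the first assertion.

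For an integer $R\geq2$ write $f_j=f_j'+f_j''$ with $f_j''=f_j\one_{\{m_j>R\}}$. After a diagonal extraction, the bounded sequence $f_j'$ converges weakly in $L^2$ to some $g^R$, for each $R$. Then $\Q_{\ep_j}(f_j')\to\Q_0(g^R)<\infty$. Indeed, each term of the series converges, and the terms with $l>L$ contribute at most $\lambda_L(\ep_j)R^2$.

By Lemma \ref{lem.tail} and (\ref{eq.ui}), $\limsup\Q_{\ep_j}(f_j'')\leq\tau_R^2$, where $\tau_R\to0$ as $R\to\infty$. Since $f_j''\rightharpoonup m-g^R$, Fatou's lemma gives $\Q_0(m-g^R)\leq\tau_R^2$. Therefore $\Q_0(m)<\infty$, and
$$
\limsup\Q_{\ep_j}(f_j)^{1/2}\leq\Q_0(g^R)^{1/2}+\tau_R\leq\Q_0(m)^{1/2}+2\tau_R .
$$
Now let $R\to\infty$.
\end{proof}

\subsection{The dual form of the Chang--Yang inequality}
Because of the constraint, the passage from Theorem A to its dual needs the Kazdan--Warner argument, as in \cite{CY2}. We include the proof. For $n=2$ the dual inequality also appears in \cite{GKSV}.

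\begin{lemma}\label{lem.dual}
If $m$ is balanced and $B_0(m)<\infty$, then $\Q_0(m)\leq B_0(m)$, with equality only if $m=1$.
\end{lemma}
\begin{proof}
Let $\ep\downarrow0$ in the bound $D_\ep(m)\geq-C\ep$. By (\ref{eq.D}) and Fatou's lemma,
$$
\Q_0(m)\leq B_0(m)+C
$$
for all balanced $m$. For $0<t\leq1$ consider $F_t=B_0-t\Q_0$ on the balanced densities of finite entropy. If $t<1$, then $F_t\geq(1-t)B_0-C$. So $F_t$ has a minimiser, by Lemma \ref{lem.cpt} with $\ep_j=0$.

Now let $t\leq1$, and let $m$ be any minimiser of $F_t$. Put $v=2t\sum_{l\geq1}m_l/\kappa_l$. This is the integral of $m$ against the kernel $2tn(\ln\frac1s-H)$, with $H$ as in Lemma \ref{lem.gap}. It is bounded, because $m$ has finite entropy and small negative powers of $s$ are integrable.

Choose $\xi\in\mathbb{R}^{n+1}$ minimising $\int e^{v+\xi\cdot x}$, and let $c$ be the logarithm of the minimum. Then $m'=e^{v+\xi\cdot x-c}$ is a balanced probability density. For every balanced $\tilde m$,
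$$
B_0(\tilde m)-\int\tilde m\,v=\int\tilde m\ln\frac{\tilde m}{m'}-c .
$$
Expanding $\Q_0(m'-m)\geq0$, we obtain
$$
F_t(m')\leq B_0(m')-\int m'v+t\Q_0(m)=F_t(m)-\int m\ln\frac{m}{m'}.
$$
Hence $m=m'$. Since $P_nv=2t\,n!\,(m-1)$, elliptic regularity shows that $v$ and $m$ are smooth.

Next push $m$ forward by the conformal flow of $X=\nabla(\xi\cdot x)$. The functional $B_0-\frac12\Q_0$ is conformally invariant \cite{Be}, \cite{CL}. The derivative of $B_0$ along the flow is $-\int m\operatorname{div}X=n\int m\,\xi\cdot x=0$. So the derivative of $F_t$ vanishes too. By the equation $\ln m=v+\xi\cdot x-c$, this derivative equals $\int m|X|^2$. Thus $\xi=0$, and $e^v$ is balanced.

Theorem A now gives $c\leq t^2\Q_0(m)$. Therefore
$$
F_t(m)=\int mv-c-t\Q_0(m)=t\Q_0(m)-c\geq t(1-t)\Q_0(m)\geq0 .
$$
So $F_t\geq0$ for all $t<1$, and hence $F_1\geq0$. If $F_1(m)=0$, then $m$ minimises $F_1$, and the argument above applies with $t=1$. It gives equality in Theorem A, so $v=0$ and $m=1$.
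\end{proof}

\vspace{0.2in}
\section{Inequalities on $\Sn$}

\begin{theorem}\label{thm.1}
For every $n\geq2$ there is $\delta(n)>0$ such that the following holds for $\frac n2-\delta(n)<\gamma<\frac n2$, with $\alpha=2^{-2\gamma/n}$, $p=\frac{2n}{n+2\gamma}$ and $q=\frac{2n}{n-2\gamma}$.
\begin{itemize}
\item[(1)] If $g\in L^p(\Sn)$ and $\int|g|^px=0$, then
\begin{equation}\label{eq.ihls}
\langle g,P^{-1}g\rangle\leq\alpha\|g\|_p^2+(1-\alpha)\,\bar g^{\,2}.
\end{equation}
\item[(2)] If $u\in H^\gamma(\Sn)$ and $\int|u|^qx=0$, then
\begin{equation}\label{eq.isob}
\|u\|_q^2\leq\alpha\langle u,Pu\rangle+(1-\alpha)\,\bar u^{\,2}.
\end{equation}
In particular (\ref{eq.aubin}) holds.
\end{itemize}
In each of these inequalities, equality holds only for constants.
\end{theorem}

\begin{proof}
We claim that for all small $\ep>0$,
\begin{equation}\label{eq.claim}
D_\ep(m)>0\qquad\text{for every balanced } m\not\equiv1 .
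\end{equation}
Suppose not. Then there are $\ep_j\downarrow0$ and balanced densities $m_j\not\equiv1$ with $D_{\ep_j}(m_j)\leq0$. We may assume that $m_j$ converges, in the weak sense of measures, to a balanced probability measure $\mu$. We write $B_j=B_{\ep_j}(m_j)$, which is positive.

By Lemma \ref{lem.two} below, $\mu$ is not a pair of antipodal atoms. By Lemma \ref{lem.bdd}, $B_j$ is then bounded. In particular $\bar f_j\to1$ by (\ref{eq.B}). Since $\alpha\to\frac12$, formula (\ref{eq.D}) gives
\begin{equation}\label{eq.viol}
\Q_{\ep_j}(f_j)\geq(1+o(1))B_j .
\end{equation}
Pass to the subsequence of Lemma \ref{lem.cpt}. Its limit $m$ is balanced, and
$$
B_0(m)\leq\liminf B_j\leq\limsup B_j\leq\Q_0(m).
$$
Lemma \ref{lem.dual} forces $m=1$. Then $\Q_0(m)=0$, and so $B_j\to0$. Now (\ref{eq.viol}) contradicts Lemma \ref{lem.local}. This proves (\ref{eq.claim}).

For $g\geq0$, part (1) is (\ref{eq.claim}) with $m=g^p/\|g\|_p^p$. For small $\ep$ the kernel $G-(1-\alpha)$ is at least $c_\ep-(1-\alpha)>0$. So $\langle g,Gg\rangle-(1-\alpha)\bar g^2$ increases when $g$ is replaced by $|g|$, and strictly so if $g$ changes sign. This proves (1) and its equality statement.

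For (2), let $\|u\|_q=1$ and $g=|u|^{q-2}u$. Then $|g|^p=|u|^q$ is balanced. By the Cauchy--Schwarz inequality,
$$
1=\langle g,u\rangle^2\leq\Big(\bar g^{\,2}+\frac1\alpha\big(\langle g,Gg\rangle-\bar g^{\,2}\big)\Big)\Big(\bar u^{\,2}+\alpha\big(\langle u,Pu\rangle-\bar u^{\,2}\big)\Big).
$$
By (1), the first factor is at most $1$, and it is less than $1$ unless $g$ is constant. The theorem is thus reduced to the three lemmas which follow.
\end{proof}

In these lemmas $\ep_j$, $m_j$ and $\mu$ are as in the proof above, and we often drop the index $j$.

\begin{lemma}\label{lem.two}
The measure $\mu$ is not of the form $\frac12(\delta_e+\delta_{-e})$.
\end{lemma}
\begin{proof}
Suppose it is. Apply the Cauchy--Schwarz inequality on two small caps about $\pm e$ and on their complement. This shows that $\int\sqrt m\to0$.

Let $r=(f-m)_+$. This function vanishes where $m\geq1$. Where $m<1$,
$$
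r=f\,(1-m^{\ep/n})\leq\frac\ep n\,m^{3/4}\ln\frac1m\leq C\ep\sqrt m .
$$
So $\|r\|_1=o(\ep)$. Since $f\leq m+r$,
$$
\iint\ell\,(mm-ff)\geq-2\|r\|_1-\|r\|_1^2=o(\ep).
$$
The continuous kernel $\ell$ vanishes on the support of $\mu\otimes\mu$. Hence $a\to0$ and $\iint\sqrt\ell\,ff\to0$. Lemmas \ref{lem.key} and \ref{lem.mass} now give
$$
D_\ep(m)\geq\frac{c_0}{121}\,\ep-o(\ep)>0
$$
for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.bdd}
The sequence $B_j$ is bounded.
\end{lemma}
\begin{proof}
The functions $L_j(x)=\int\ell(x,y)m_j(y)\,dy$ converge uniformly to $L(x)=\int\ell(x,y)\,d\mu(y)$. If $L(x)=0$, then $\mu$ is supported in $\{\pm x\}$. Being balanced, it would be the measure excluded by Lemma \ref{lem.two}. So $L_j\geq c_1>0$ for large $j$, with $c_1$ depending on $\mu$.

Write
$$
m(x)m(y)-f(x)f(y)=(m-f)(x)\,m(y)+f(x)\,(m-f)(y).
$$
By (\ref{eq.young}), $m-f\geq-\ep/n$. Therefore
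$$
\iint\ell\,(mm-ff)\geq c_1\int(m-f)_+-\frac{2\ep}{n}\geq \frac\ep n\,(c_1B_j-2).
$$
On the other hand, the left side is at most $2C_0\ep$, by (\ref{eq.key}) and $D_\ep(m)\leq0$.
\end{proof}

The last step splits a function according to its size, as is usual in the local analysis of stability; compare \cite{DEFFL}.

\begin{lemma}\label{lem.local}
If $B_j\to0$, then
$$
\limsup\frac{\Q_{\ep_j}(f_j)}{B_j}\leq\frac{11}{5(n+1)}<1 .
$$
\end{lemma}
\begin{proof}
Write $B=B_j$. Let $A_0=\{|m-1|\leq\frac1{10}\}$ and $A_2=\{m>2\}$, and let $A_1$ be the rest of the sphere. Decompose $f-1=u_0+u_1+u_2$, where
$$
u_0=(f-1)\one_{A_0},\qquad u_1=(f-1)\one_{A_1}-\one_{A_2},\qquad u_2=f\one_{A_2}.
$$
For $|t-1|\geq\frac1{10}$ we have $h_\ep(t)\geq h_{1/4}(t)\geq C^{-1}(1+t)$. Hence
\begin{equation}\label{eq.small}
\int_{A_1\cup A_2}(1+m)\leq CB .
\end{equation}

By Lemma \ref{lem.tail} with $w\leq CB$, we have $\Q_\ep(u_2)=o(B)$.

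Next, $|u_1|\leq\one_{A_1\cup A_2}$. So for every $L$,
$$
\Q_\ep(u_1)\leq C_L\|u_1\|_1^2+\lambda_L(\ep)\|u_1\|_2^2\leq C_LB^2+C\lambda_L(\ep)B .
$$
Since $\lambda_L(0)\to0$ as $L\to\infty$, this gives $\Q_\ep(u_1)=o(B)$.

On $A_0$ we have $|f-1|\leq|m-1|$, and $h_\ep''\geq\frac{10}{11}-o(1)$ on $[\frac9{10},\frac{11}{10}]$. Thus
$$
\|u_0\|_2^2\leq\int_{A_0}(m-1)^2\leq\Big(\frac{11}{5}+o(1)\Big)B .
$$
Moreover $f-1=\frac1p(m-1)+O((m-1)^2)$ on $A_0$, and $\int(m-1)x=0$. With (\ref{eq.small}) this shows that $\int u_0\,x=O(B)$. Hence
$$
\Q_\ep(u_0)\leq O(B^2)+\lambda_2(\ep)\|u_0\|_2^2,\qquad\text{where }\lambda_2(\ep)\to\frac1{n+1}.
$$
Since $\Q_\ep(f)=\Q_\ep(f-1)$, the triangle inequality completes the proof.
\end{proof}

Let $\mathcal{M}$ be the set of extremals of (\ref{eq.sob}). It consists of the conformal images of the constants.

\begin{corollary}\label{cor.stab}
For $n$ and $\gamma$ as in Theorem \ref{thm.1}, every $u\in H^\gamma(\Sn)$ satisfies
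$$
\langle u,Pu\rangle-\|u\|_q^2\geq\big(1-2^{-2\gamma/n}\big)\inf_{U\in\mathcal{M}}\langle u-U,P(u-U)\rangle .
$$
\end{corollary}
\begin{proof}
Both sides are conformally invariant. By Hersch's lemma we may therefore assume that $|u|^q$ is balanced. Then (\ref{eq.isob}) says that the left side is at least $(1-\alpha)\langle u-\bar u,P(u-\bar u)\rangle$, and $\bar u\in\mathcal{M}$.
\end{proof}

The existence of some positive constant in such an inequality is due to Bianchi and Egnell \cite{BE} for $\gamma=1$, and to Chen, Frank and Weth \cite{CFW} in general. The best constant is at most $\frac{4\gamma}{n+2\gamma+2}<1$ by \cite{CFW}. So near the critical order Corollary \ref{cor.stab} determines it up to a factor of $2$.

\begin{remark}
Let $v$ be smooth, with $e^v$ balanced, and take $u=e^{\ep v/n}$ in (\ref{eq.isob}). Then
$$
\|u\|_q^2-\bar u^{\,2}=\frac{2\ep}{n}\ln\int e^{v-\bar v}+O(\ep^2),\qquad
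\alpha\big(\langle u,Pu\rangle-\bar u^{\,2}\big)=\frac{\ep}{2n\cdot n!}\langle v,P_nv\rangle+O(\ep^2).
$$
Thus (\ref{eq.cy}) is the limit of (\ref{eq.isob}), in the same way that (\ref{eq.mto}) is the limit of (\ref{eq.sob}). This is not a new proof of (\ref{eq.cy}), since Theorem A was used above.
\end{remark}

\vspace{0.2in}
\section{Sharpness, and Inequalities on $\mathbb{S}^1$}

\begin{theorem}\label{thm.2}
\begin{itemize}
\item[(1)] Let $n\geq1$ and $0<\gamma<\frac n2$. In (\ref{eq.aubin}), (\ref{eq.ihls}) and (\ref{eq.isob}), the leading coefficient $\alpha$ cannot be lowered, however large the second coefficient is taken. With leading coefficient $\alpha$, the coefficient $1-\alpha$ cannot be lowered either.
\item[(2)] On $\mathbb{S}^1$, inequality (\ref{eq.ihls}) is false for all $\gamma<\frac12$ close enough to $\frac12$.
\end{itemize}
\end{theorem}

\begin{proof}
Constant functions show that $1-\alpha$ cannot be lowered. For the other statements fix $e\in\Sn$ and put
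$$
U_\pm=(\cosh r\mp\sinh r\;x\cdot e)^{-(n-\ep)},\qquad V_\pm=U_\pm^{p-1}.
$$
By conformal covariance, $\|U_\pm\|_p=1$ and $GU_\pm=V_\pm$. We let $r\to\infty$ with $\ep$ fixed.

The function $u=V_++V_-$ is even, so $|u|^q$ is balanced. We have $\|u\|_q^q\geq2$ and $\|u\|_2\to0$. Also $\langle u,Pu\rangle=2+2\langle V_+,U_-\rangle\to2$, by H\"older's inequality on the two hemispheres. So the leading coefficient in (\ref{eq.aubin}) or (\ref{eq.isob}) is at least $2^{2/q-1}=\alpha$.

Next let $g_\pm=U_\pm\one_{\{\pm x\cdot e>0\}}$ and $g=g_++g_-$, which is also even. Put
$$
\rho=\int g_+,\qquad \tau=\int_{\{x\cdot e<0\}}U_+^p\leq(\cosh r)^{-n}.
$$
Then $\rho\to0$. Moreover $\int U_+=\int V_+\geq e^{-\ep r}$ and $\int(U_+-g_+)\leq(\cosh r)^{-(n-\ep)}$. As $2\ep<n$, it follows that $\tau=o(\rho^2)$. Since $G$ is a positive operator,
$$
\langle g_\pm,Gg_\pm\rangle\geq\langle U_\pm,GU_\pm\rangle-2\langle U_\pm-g_\pm,GU_\pm\rangle=1-2\tau .
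$$
Since its kernel is at least $c_\ep$, we conclude that
$$
\langle g,Gg\rangle\geq2+2c_\ep\rho^2-o(\rho^2),\qquad \alpha\|g\|_p^2\leq2,\qquad \bar g^{\,2}=4\rho^2 .
$$
This proves (1) for (\ref{eq.ihls}). It also shows that (\ref{eq.ihls}) can hold only if
\begin{equation}\label{eq.nec}
c_\ep\leq2(1-\alpha).
\end{equation}

Now let $n=1$. Then $2(1-\alpha)=2-4^\ep$. By (\ref{eq.kernel}),
$$
\ln c_\ep=-(2\ln2)\,\ep-\frac{\pi^2}{6}\,\ep^2+O(\ep^3),\qquad
\ln(2-4^\ep)=-(2\ln2)\,\ep-(2\ln 2)^2\ep^2+O(\ep^3).
$$
Since $\pi^2/6<1.65$ and $(2\ln2)^2>1.92$, condition (\ref{eq.nec}) fails for all small $\ep>0$.
\end{proof}

\begin{remark}
It is natural to expect that Theorem \ref{thm.1} holds for all $n\geq2$ and all $0<\gamma<\frac n2$. We have not proved this. Lemma \ref{lem.loc} is valid for every such $\gamma$, with the same proof. What our method lacks away from the critical order is a substitute for Theorem A, which excludes the counterexamples that neither concentrate nor tend to a constant.
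\end{remark}

\vspace{0.2in}
\end{document}
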